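\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\title[Birational rigidity is not open: a short proof]
{A short proof that birational rigidity is not an open property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\numberwithin{equation}{section}

\newcommand{\PA}{{\mathbb P}}
\newcommand{\QA}{{\mathbb Q}}
\newcommand{\ZA}{{\mathbb Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{abstract}
Cheltsov and Grinenko determined the Mori fibrations birational to a general
one-nodal intersection of a quadric and a cubic in $\PA^5$, and to a general
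member of a symmetric subfamily. It follows that birational rigidity is not open
in moduli. We give a short proof of their full theorem which does not rely on the
Iskovskikh--Pukhlikov analysis of the non-singular case.
\end{abstract}

\maketitle

\section{Introduction.}

The ground field is algebraically closed of characteristic $0$. A {\it Mori
fibration} is a $K$-negative extremal contraction of a projective $\QA$-factorial
terminal threefold onto a variety of smaller dimension. If the base is a point,
the threefold is a Fano variety. It is called {\it birationally rigid} when every
Mori fibration birational to it is isomorphic to it.

Corti conjectured that rigidity is open in families (\cite{Co00}, conjecture 1.4).
Cheltsov and Grinenko \cite{CG} disproved this by means of nodal intersections of a
quadric and a cubic. As in the earlier example of Corti and Mella \cite{CM}, these
have exactly two Mori models, but the two models become isomorphic on a subfamily.
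The proof in \cite{CG} extends the long argument of Iskovskikh and Pukhlikov
\cite{IP} for non-singular intersections, and refers to it whenever the node is not
involved. An expanded version appeared as \cite{CG17}. Our statements and
comparisons refer to \cite{CG}; we have not compared individual lemmas with those of
\cite{CG17}.

We also use maximal singularities, but take no result from \cite{CG}, \cite{CG17} or
\cite{IP}. Three things shorten the proof.
\begin{itemize}
\item Chains of blow-ups are not needed. One intersection number produces a line
through the center, and differentiating the linear system along this line leaves
only two weighted blow-ups besides the ordinary one. A single inequality excludes
both.
\item Points of high multiplicity and space curves are excluded by one quadratic
form, whose coefficients are estimated on a quadric surface. This replaces the study
of Du Val configurations.
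\item The action of the untwisting maps on divisors is never computed. It is enough
to know that one divisor is moved.
\end{itemize}

Several ingredients are borrowed. The varieties, the generality conditions and the
involutions come from \cite{CG} and \cite{IP}, as does the choice of hyperplane
sections in section \ref{points}. Test classes and the negativity of residual curves
are standard tools (\cite{CPR}, \cite{Co00}, \cite{CG}; see also \cite{Ok},
section 2.2). The quadrics in lemma \ref{weights} are Pukhlikov's hypertangent
divisors \cite{Pu}, and (\ref{local}) is a form of Teissier's inequality \cite{Te}.
Shramov \cite{Sh} observed, for quartics, that the usual involutions may turn out to
be biregular. We rule this out in section \ref{finish}.

\section{Main result.}
\label{main}

Let $h,q_1,q_2,t$ be forms of degrees $1,2,2,3$ in $y_0,\ldots,y_4$. They define two
threefolds in $\PA^5$,
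$$
V_1=\{y_5h=q_1,\ y_5q_2=t\},\qquad V_2=\{y_5h=q_2,\ y_5q_1=t\},
$$
both singular at $\xi=(0:\ldots:0:1)$. Let $\mc F$ be the family so obtained, and let
$\iota$ be the reflection $y_0\mapsto-y_0$. The subfamily $\mc F_r$ is defined by
requiring that $h$ and $t$ do not involve $y_0$ and that $q_2=\iota^*q_1$. Both
families are stable under the exchange of $q_1$ and $q_2$, so we formulate everything
for $V=V_1$.

We write $Q=y_5h-q_1$ and $T=y_5q_2-t$ both for the forms and for their zero sets.
Put $\Sigma_i=\{h=q_i=0\}\subset\PA^4$ and $\Gamma_0=\Sigma_1\cap\Sigma_2$. The
standing assumption $\mc G_0$ and the five conditions of \cite{CG} are as follows.
\begin{itemize}
\item[$\mc G_0$:] $\Sigma_1$, $\Sigma_2$ and $V\setminus\{\xi\}$ are smooth, and
$\Gamma_0\cap\{t=0\}$ consists of $12$ reduced points.
\item[$\mc G_1$:] $Q$ is smooth.
\item[$\mc G_2$:] For a line $l\subset V$ and a plane $P\supset l$, the scheme
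$V\cap P$ is reduced at the generic point of $l$.
\item[$\mc G_3$:] No plane meets $V$ in three concurrent lines, and no plane through
$\xi$ meets $V$ in three lines.
\item[$\mc G_4$:] If a $3$-space cuts $Q$ in two planes whose common line $l$ lies on
$V$ and contains $\xi$, then it is not the tangent space of $V$ at any point of
$l\setminus\{\xi\}$.
\item[$\mc G_5$:] If $l\subset V$ is a line through $\xi$, then each point of
$l\setminus\{\xi\}$ lies on at most three lines of $V$.
\end{itemize}

\begin{theorem}[Cheltsov--Grinenko]
\label{thm}
(i) Conditions $\mc G_0,\ldots,\mc G_5$ hold for a general member of $\mc F$ and for a
general member of $\mc F_r$.

\noindent(ii) If $V_1$ and $V_2$ satisfy these conditions, then the Mori fibrations
birational to $V_1$ are exactly $V_1$ and $V_2$. In the family $\mc F_r$ one has
$V_1\cong V_2$.
\end{theorem}

Here is the geometry implied by $\mc G_0$. The quadric $Q$ is smooth, and $\xi$ is a
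node of $V$. A nodal complete intersection in $\PA^5$ of hypersurfaces of degrees
$d_1\ge d_2$, the second one smooth, is factorial if it has fewer than
$(d_1+d_2-2)(d_1-1)$ nodes \cite{Ko}. With the Lefschetz theorem this gives
$\Cl V=\ZA H$, where $H=-K_V$ is the hyperplane class. So $V$ is a Mori fibration over
a point, and it contains no planes. Pull-backs of $H$ are also denoted by $H$.

Let $\tilde V\to V$ be the blow-up of $\xi$, with exceptional divisor
$E=\{\sigma=0\}$. Its equations are $y_5h=\sigma q_1$ and $y_5q_2=\sigma t$. The class
$-K_{\tilde V}=H-E$ maps $\tilde V$ onto the quartic
$$
X=\{ht=q_1q_2\}\subset\PA^4,
$$
and this map is an isomorphism away from the $12$ points. At these points
$h,q_1,q_2,t$ are local coordinates, so they are nodes of $X$. The fibers over them are
the strict transforms of the $12$ lines of $V$ through $\xi$, with normal bundles
$\mc O(-1)^{\oplus2}$. The section $h=0$ of $X$ pulls back to $E+\Theta$, where
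$E\cong\Sigma_2$ and $\Theta$ is the blow-up of $\Sigma_1$ at the $12$ points. Thus
$\tilde V_1$ and $\tilde V_2$ are small resolutions of $X$. We obtain a birational map
$\psi:V_1\dashrightarrow V_2$ that extracts $E$ and contracts $\Theta$.

\begin{corollary}
Birational rigidity is not an open condition in families.
\end{corollary}

\begin{proof}
General members of $\mc F_r$ are rigid and $\mc F$ is irreducible. So it suffices to
show that $V_1\not\cong V_2$ for a general member of $\mc F$. An isomorphism would
induce a projective automorphism of $X$ exchanging $\Sigma_1$ and $\Sigma_2$. It would
preserve the elliptic quartic $\Gamma_0$ and the $12$ points. But $\Gamma_0$ has
finitely many projective automorphisms, and only the identity preserves a general cubic
section. So the automorphism is trivial on $\Gamma_0$, hence on its span $\{h=0\}$, a
contradiction.
\end{proof}

Apart from factoriality, we quote the following general results.
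\begin{itemize}
\item[(A)] Let $U$ be a Mori fibration. Fix a very ample system $|-n'K_U+A|$, with
$n'>0$ and $A$ the pull-back of an ample divisor on the base. Let $\mc D\subset|nH|$
be its strict transform under a birational map $V\dashrightarrow U$ that is not an
isomorphism. Then $\mc D$ has a {\it maximal singularity}: there is an extremal
divisorial contraction $Y\to V$, with $Y$ terminal and $\QA$-factorial, such that the
order of $\mc D$ along the exceptional divisor exceeds $n$ times its discrepancy
(\cite{Co95}, theorem 4.2 and proposition 2.10).
\item[(B)] Such a contraction to a smooth point is a weighted blow-up with weights
$(1,a,b)$ in suitable local coordinates, with $a\le b$ coprime \cite{Ka}. Such a
contraction to a node is the ordinary blow-up (\cite{Co00}, theorem 3.10).
\item[(C)] The ideal sheaf of an integral curve of degree $d$ spanning $\PA^r$ is
generated by forms of degree $d+2-r$ \cite{GLP}.
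\item[(D)] A birational map over a base between terminal projective varieties with
relatively nef canonical classes is an isomorphism in codimension one (\cite{KM},
section 3.8).
\end{itemize}

Part (i) is proved in section \ref{general}. Sections \ref{points} and \ref{curves}
restrict the centers of maximal singularities, and section \ref{finish} completes
part (ii).

\section{Generality conditions.}
\label{general}

We treat both families at once. For $\mc F$, choose coordinates in which $h$ does not
involve $y_0$. Put $\zeta=(1:0:\ldots:0)$ and $\partial_0=\partial/\partial y_0$. In
either family, general $h,q_1,q_2$ have these properties:
\begin{itemize}
\item[(a)] $\Sigma_1$ and $\Sigma_2$ are smooth and do not contain $\zeta$;
\item[(b)] $h$, $\partial_0q_1$, $\partial_0q_2$ are linearly independent;
\item[(c)] $\Gamma_0$ is reduced, and none of its components is a line or lies in
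$\{\partial_0q_1=0\}$.
\end{itemize}
Indeed, for $\mc F$ the curve $\Gamma_0$ is an elliptic quartic. For $\mc F_r$ we have
$q_{1,2}=\alpha y_0^2\pm y_0\beta+\gamma$, with general forms $\beta,\gamma$ in
$y_1,\ldots,y_4$, and $\Gamma_0$ consists of two smooth conics in the planes $y_0=0$
and $\beta=0$.

Fix such $h,q_1,q_2$ and any cubic $t_0$. Put $t=t_0+t'$, where $t'$ is a general cubic
in $y_1,\ldots,y_4$. The conditions are constructible, so it is enough to verify them
for this $t$; for $\mc F_r$ take $t_0=0$. The line $L=\{y_1=\ldots=y_4=0\}$ joins $\xi$
to $\zeta$ and meets $Q$ only at $\xi$. We regard $t'$ as an arbitrary cubic on the
target of the projection $\rho:\PA^5\dashrightarrow\PA^3$ from $L$.

\step{Conditions $\mc G_0$, $\mc G_1$ and $\mc G_4$.}
The first two follow from (a), (c) and Bertini's theorem on $Q$ and on $\Gamma_0$. By
(c) we also have $\partial_0q_1\ne0$ at the $12$ points. Along the line over such a
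point,
\begin{equation}
\label{diff}
dQ=y_5\,dh-dq_1,\qquad dT=y_5\,dq_2-dt,
\end{equation}
and the four differentials on the right are independent. The $3$-space in $\mc G_4$ is
$\{dh=dq_1=0\}$, and $dT$ does not vanish on it.

\step{Condition $\mc G_2$.}
If it fails, then $Q|_P$ and $T|_P$ vanish doubly along $l$. By (\ref{diff}) we have
$\xi\notin l$, so $l\cap L=\emptyset$. The flags $l\subset P$ with $Q|_P$ vanishing
doubly along $l$ form a family of dimension $5+1$. Those with $P\cap L=\emptyset$
impose $7$ conditions on $t'$, so they do not occur.

If $o\in P\cap L$, then $l$ lies in the set $\{Q=\partial_oQ=\partial_oT=0\}$, which
does not depend on $t'$. This set is a surface. For $o=\xi$ it is the cone over
$\Gamma_0$. For $o\ne\xi$ the first two equations define an irreducible threefold, and
the three linear parts at $\xi$ are independent by (b). Letting $o$ vary, we get a
family of lines of dimension at most $3$. Each imposes $4$ conditions on $t'$, so these
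do not occur either.

\step{Condition $\mc G_3$.}
A plane $P$ containing three lines of $V$ lies on $Q$, and the planes on $Q$ depend on
$3$ parameters. If $\xi\notin P$, then $t'|_P$ is arbitrary, and cones have codimension
$4$ among plane cubics. If $\xi\in P$, then $V\cap P$ is singular at $\xi$, so two of the
lines contain $\xi$. Then two of the $12$ points lie on one ruling of $\Sigma_1$. By (c),
pairs of points of $\Gamma_0$ on a ruling depend on one parameter. By (a), each pair
imposes two conditions on $t'$.

\step{Condition $\mc G_5$.}
Consider a point $p\ne\xi$ on the cone over $\Gamma_0$, and two lines
$l_1,l_2\subset Q$ through $p$ that miss $\xi$. Such triples depend on $6$ parameters.
If $\rho(l_1)\ne\rho(l_2)$, then $l_1\cup l_2\subset V$ imposes $7$ conditions on $t'$.
So if a point $p\in l\setminus\{\xi\}$ lies on two further lines $l_1,l_2$ of $V$, then
$l,l_1,l_2$ lie in a $3$-space containing $L$. By $\mc G_3$ they span it, so it is the
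tangent space of $V$ at $p$. Hence $\partial_0q_1(p)=0$, which was excluded above.
Part (i) is proved.

\section{Maximal singularities at smooth points.}
\label{points}

From now on $V$ satisfies $\mc G_0,\ldots,\mc G_5$, the system $\mc D\subset|nH|$ has no
fixed components, and $D\in\mc D$ is general.

\begin{proposition}
\label{nopoints}
If $\mult_l\mc D\le n$ for all lines $l\subset V$, then no maximal singularity of $\mc D$
is centered at a smooth point.
\end{proposition}

We start with a lemma that is also used in the next section. Intersection numbers on
normal surfaces are those of Mumford.

\begin{lemma}
\label{neg}
Let $Z=\sum z_iC_i$ be an effective divisor on a normal projective surface, with
$Z\sim H-N$ and $H$ nef and big. Suppose that the form
$$
\mf q(x)=\sum_iz_i(Z\cdot C_i)x_i^2-\sum_{i<j}z_iz_j(C_i\cdot C_j)(x_i-x_j)^2
$$
is negative semi-definite; for example, suppose that all $Z\cdot C_i\le0$. Then for
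$\nu>n$ the class $nH-\nu N$ contains no effective $\QA$-divisor.
\end{lemma}

\begin{proof}
Otherwise $\nu Z\sim_{\QA}(nH-\nu N)+(\nu-n)H$ is big. Subtract from a large multiple of
$Z$ the fixed part of its linear system. What remains is supported on $Z$ and has positive
square. But $\mf q(x)=(\sum x_iz_iC_i)^2$.
\end{proof}

Suppose that $Y\to V$ is a maximal singularity over a smooth point $p$, with exceptional
divisor $F$. By (B), $v=\ord_F$ is the monomial valuation with weights $(1,a,b)$ in some
local coordinates $(x,y,z)$, and
$$
w=v(\mc D)>(a+b)n.
$$
In homogeneous coordinates with $p=(1:0:\ldots:0)$, write
$$
Q=u_0f_1+f_2,\qquad T=u_0^2g_1+u_0g_2+g_3,
$$
where $f_i,g_i$ are forms of degree $i$ in $u_1,\ldots,u_5$.

\step{The ordinary blow-up.}
Let $a=b=1$. Restrict $f_2,g_2,g_3$ to the tangent space $\Lambda=\{f_1=g_1=0\}$ and view
them as forms on $F=\PA^2$. The hyperplanes through $\Lambda$ give a pencil in $|H-2F|$,
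whose trace on $F$ is spanned by $f_2$ and $g_2$. By $\mc G_1$ the conic $f_2=0$ is
reduced.

If $g_2$ is a multiple of $f_2$, some hyperplane section has multiplicity at least $3$ at
$p$. Intersecting it with a general hyperplane through $p$ and with $D$ gives $6n\ge3w$, a
contradiction. So the two conics are different. They share no line, because the plane over
that line would meet $V$ in a cone, contrary to $\mc G_2$ and $\mc G_3$.

Lines $l\subset V$ through $p$ correspond to common zeros $\theta\in F$ of $f_2,g_2,g_3$.
By $\mc G_2$,
\begin{equation}
\label{span}
df_2,\ dg_2,\ dg_3\ \mbox{ span the cotangent plane of $F$ at $\theta$.}
\end{equation}
Let $S\subset Y$ be a general member of the pencil. It is smooth at any prescribed point,
other than $\xi$, of the strict transform of $l$. Indeed, otherwise at $\theta$ we would
have $df_2=u_0\,dg_2+dg_3=0$, or $df_2=dg_2=0$ if the point is on $F$. It is also smooth at
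the generic points of the other base curves, since $Q\cap\Lambda$ is smooth there. So $S$
is normal.

Let $K_j$ be the components of the conic $f_2=0$, let $d_j=\deg K_j$, and let
$R_j\subset\Lambda$ be the cone over $K_j$. The common zeros of $g_2$ and $g_3$ on $K_j$
form a reduced divisor, by (\ref{span}). Let $k_j\le2d_j$ be its degree. Then $V\cap R_j$
consists of $k_j$ lines and the curve $C_j$ given by $u_0=-g_3/g_2$. This curve has degree
$3d_j-k_j$ and multiplicity $2d_j-k_j$ at $p$. On $Y$ it is a section of the ruled surface
over $K_j$, so it meets each of the $k_j$ lines.

A second member of the pencil cuts on $S$ the divisor
$$
Z=\sum_j\Big(C_j+\sum_{l\subset R_j}l\Big)\sim H-2F,\qquad
Z\cdot l=-1,\quad Z\cdot C_j=k_j-d_j,
$$
where $l$ runs over the lines of $V$ through $p$. Moreover $C_j\cdot l\ge1$ if
$\xi\notin l\subset R_j$. Let $k_j'$ be the number of such lines. Then
$$
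\mf q(x)\le\sum_j\Big((k_j-d_j)x_j^2-\sum_{\xi\notin l\subset R_j}
\big(x_l^2+(x_j-x_l)^2\big)\Big)
\le\sum_j\Big(k_j-d_j-\frac{k_j'}2\Big)x_j^2.
$$
Either $k_j'=k_j\le2d_j$, or $k_j'=k_j-1$. In the latter case $k_j\le2d_j-1$, by $\mc G_3$
if $d_j=1$ and by $\mc G_5$ if $d_j=2$. Thus $\mf q\le0$. Since $(nH-wF)|_S$ is effective
and $w>2n$, this contradicts lemma \ref{neg}.

\step{Reduction to two weighted blow-ups.}
Now let $b\ge2$. For a curve $C\subset V$, let $e(C)$ be the intersection number of its
strict transform with $F$. If $C$ passes through $p$ and is smooth there, then
$$
e(C)=\min\Big(\ord_px|_C,\ \frac{\ord_py|_C}a,\ \frac{\ord_pz|_C}b\Big)\le1,
$$
and $\ord_pf|_C\ge e(C)v(f)$ for every function $f$ regular at $p$.

\begin{lemma}
\label{weights}
We have $a=1$ and $b\le3$. There is a line $l\subset V$ with $e(l)=1$, and no such line
contains $\xi$.
\end{lemma}

\begin{proof}
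The quadrics $u_if_1$, $u_ig_1$ (for $i\ge1$) and $u_0g_1+g_2$ vanish on $V$ to order at
least $3$ at $p$. Apart from $p$, their common zeros on $V$ lie on lines through $p$. Hence
$2H-3F$ is non-negative on all curves in $Y$ other than the transforms of these lines. Put
$\kappa=(a+b)^2/(6ab)\ge2/3$. Then
$$
(nH-wF)^2\cdot(\kappa H-F)=6\kappa n^2-\frac{w^2}{ab}<0.
$$
The class $(nH-wF)^2$ is effective, so there is a line $l$ through $p$ with $e(l)>\kappa$.

Let $\mu=\mult_l\mc D\le n$, and let $\Phi\ne0$ be the leading form, of degree $\mu$, of the
equation of $D$ along $l$. We claim that
\begin{equation}
\label{lead}
\Phi\in H^0\big(l,\ S^\mu\mc N\otimes\mc O(n)\big),\qquad\mc N\cong\mc O\oplus\mc O(1),
\end{equation}
for a bundle $\mc N$ that coincides with the conormal bundle away from $\xi$.

If $\xi\notin l$, take the conormal bundle itself. Its dual is a subbundle of degree $-1$ in
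$\mc O(1)^{\oplus4}$. A summand $\mc O(1)$ of the dual would give a plane violating $\mc G_2$.

If $\xi\in l$, choose formal coordinates at $\xi$ in which $V=\{x_1x_4=x_2x_3\}$ and $l$ is
the $x_1$-axis. The conormal bundle of $l$ on $\tilde V$ is $\mc O(1)^{\oplus2}$, with local
frame $x_2/x_1,\ x_3/x_1$. Every function at $\xi$ is a power series in $x_1,x_2,x_3/x_1$. So
(\ref{lead}) holds for the subsheaf $\mc N$ of colength one with local frame $x_2,\ x_3/x_1$.
Exchanging $x_2$ and $x_3$ gives a second choice of $\mc N$. The subbundles $\mc O(1)$ of the
two choices are different summands of $\mc O(1)^{\oplus2}$, so they differ at $p$.

By (\ref{lead}), $\ord_p\Phi\le n+\mu\le2n$. On the other hand, the coefficients of $\Phi$
are given by the derivatives of order $\mu$ of the equation of $D$, restricted to $l$. These
derivatives have $v\ge w-b\mu>an$. Therefore
$$
a\,e(l)<2.
$$
As $e(l)>2/3$, we get $a\le2$. If $a=2$, then $2/3<e(l)<1$, so $b\,e(l)$ is an integer, at
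most $b-1$. This is impossible, because $b\kappa=(b+2)^2/12\ge b-1$. Hence $a=1$. Now
$\kappa<1$ gives $b\le3$, and then $e(l)>2/3$ gives $e(l)=1$.

Finally, let $l$ be any line with $e(l)=1$, and suppose $\xi\in l$. Changing coordinates
without changing $v$, we may assume $l=\{y=z=0\}$. Then $\Phi$ is a form in $y,z$ whose
coefficients are series in $x$, and $v(\Phi)\ge w$. Let $\alpha,\beta$ be generators at $p$ of
the summands $\mc O,\mc O(1)$ of $\mc N$. For one of the two choices of $\mc N$ we have
$v(\beta)=1$. Write $\Phi=\sum c_j\alpha^{\mu-j}\beta^j$, where $c_j$ is a section of
$\mc O(n+j)$, and take the least $j$ with $c_j\ne0$. The form $\Phi/\beta^j$ has degree
$\mu-j$ and $v\ge w-j$. So all its coefficients, including $c_j$, vanish at $p$ to order at
least
$$
w-j-b(\mu-j)>n+(b-1)j\ge n+j.
$$
This forces $c_j=0$, a contradiction.
\end{proof}

\step{The weights $(1,1,2)$ and $(1,1,3)$.}
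Let $P$ be the plane tangent at $p$ to the surface $z=0$. Let $\Gamma=\sum C_i$ be the
one-dimensional part of $V\cap P$; it is reduced by $\mc G_2$. By lemma \ref{weights} we may
take $C_1$ to be a line through $p$ that misses $\xi$.

Let $S$ be a general member of the net of hyperplane sections through $P$. At a point of
$V\cap P$ other than $\xi$, at most one member of the net is singular, except for finitely
many points at which a pencil is. So $S$ is smooth outside $\xi$, and its tangent plane at $p$
is $P$. Dividing by $n$, assume $n=1$ and write
$$
D|_S=\Delta+M,\qquad\Delta=\sum\mu_iC_i,
$$
where $M$ moves without fixed components. Put $e_i=e(C_i)$. All the $C_i$ are lines or conics,
hence smooth.

Consider the ideal $\mf a=(z)+\mf m_p^b$ on $S$. Let $\pi:S'\to S$ be a sequence of blow-ups
over $p$ with $\mf a\mc O_{S'}=\mc O(-Z)$, and mark strict transforms by primes. The number
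$\epsilon=-Z^2$ is the intersection multiplicity of two general elements of $\mf a$. They lie
in $\mf m_p^2$ and a combination of them lies in $\mf m_p^b$, so $\epsilon\ge2b$. We have
$C_i'\cdot Z=be_i$. The exceptional part of $\pi^*(D|_S)$ is at least $\frac wbZ$, because
$x^b,y^b,z\in\mf a$. Since $-Z$ is $\pi$-nef,
$$
M'\cdot Z\ge\frac wb\,\epsilon-b\sum e_i\mu_i.
$$
Write $\pi^*M=M'+Z_M$ and put $s=3/(2b)$. From $(M')^2\ge0$, $(Z_M-sZ)^2\le0$ and $w>b+1$ we
obtain
\begin{equation}
\label{local}
M^2\ge2s\,M'\cdot Z-s^2\epsilon\ge\frac{12w-9}{2b}-3\sum e_i\mu_i
>\frac{13}2-3\sum e_i\mu_i.
\end{equation}
As $M^2=6-2\deg\Delta+\Delta^2$, this says that
$$
\delta:=\sum(3e_i-2\deg C_i)\mu_i+\Delta^2>\tfrac12.
$$

Both $Q|_P$ and $T|_P$ are singular at $p$. If $P\not\subset Q$, then $\Gamma$ consists of one
or two lines through $p$. If $P\subset Q$, then by $\mc G_3$ it is a triangle with vertex $p$,
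or a line and a conic. In this case $\xi\notin P$: otherwise $\Gamma$ would be singular at
$\xi\notin C_1$, hence a triangle, contrary to $\mc G_3$. So there are three possibilities.
\begin{itemize}
\item $\Gamma$ consists of lines and misses $\xi$. Give absent lines the coefficient $0$, and
let $C_3$ be the side opposite to $p$. Then
$$
\delta\le\mu_1+\mu_2-2\mu_3-\sum_{i<j}(\mu_i-\mu_j)^2
\le\sum_{i=1,2}\big((\mu_i-\mu_3)-(\mu_i-\mu_3)^2\big)\le\tfrac12.
$$
\item $C_2$ is a conic. Then $\delta\le(\mu_1-\mu_2)-2(\mu_1-\mu_2)^2\le\frac18$.
\item $Q\cap P=C_1+C_2$ and $\xi\in C_2$. Then $P$ is not tangent to $Q$ at $\xi$, so $S$ has
an ordinary double point there and $C_2^2=-\frac32$. Lemma \ref{weights} gives
$e_2\le\frac23$. Hence
$$
\delta\le\mu_1-2\mu_1^2+2\mu_1\mu_2-\tfrac32\mu_2^2\le\mu_1-\mu_1^2\le\tfrac14.
$$
\end{itemize}
Each of these contradicts $\delta>\frac12$. Proposition \ref{nopoints} is proved.

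\section{Maximal singularities along curves.}
\label{curves}

\begin{proposition}
\label{nocurves}
Let $B\subset V$ be an irreducible curve with $\nu=\mult_B\mc D>n$. Then $B$ is a line, a conic
whose plane lies on $Q$, or a conic through $\xi$.
\end{proposition}

Let $\Lambda$ be the span of $B$. Put $d=\deg B$ and $r=\mult_\xi B$, and let $\tilde B$ be the
strict transform of $B$ on $\tilde V$. From $d\nu^2\le6n^2$ we get $d\le5$.

\step{Plane curves.}
Let $B$ be a plane cubic. Then $\Lambda\subset Q$, and a general line of $\Lambda$ lies on a
second plane of $Q$. That plane cuts on $V$ a moving cubic curve through three general points
of $B$. Hence $3n\ge3\nu$, a contradiction.

Let $B$ be a conic with $\xi\notin B$ and $\Lambda\not\subset Q$. A general $3$-space through
$\Lambda$ cuts on $V$ the curve $B+C$, where $C$ is a complete intersection of two quadrics
with no component in the base locus of $\mc D$. The scheme $B\cap C$ is a plane section of $C$.
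Hence $4n\ge4\nu$, a contradiction.

\step{Curves spanning $\PA^4$ or $\PA^5$.}
Put $k=d+2-\dim\Lambda$. Either $k=2$ and $B$ is a rational normal curve, or $k=3$ and $B$ is a
quintic in $\PA^4$. In the second case $p_a(B)\le1$ by Castelnuovo's bound. So $B$ has at worst
one node or cusp. Let $F$ be the exceptional divisor of the blow-up of $\tilde V$ along the
locally complete intersection $\tilde B$.

The class $kH-rE-F$ is nef. For $r\le1$ it is free by (C). For $r=2$, the curve $\tilde B$ maps
isomorphically onto a twisted cubic in $X$. So $|2(H-E)-F|$ has base points only over the $12$
lines. Each of these lines meets $\tilde B$ in a scheme of length at most $1$, so $3H-2E-F$ is
non-negative on the curves over them as well.

Put $m=\ord_E\mc D$. We have $E^3=2$, $-F^3=d-r+2p_a(\tilde B)-2$ and
$p_a(B)=p_a(\tilde B)+r(r-1)/2$. Therefore
\begin{align*}
0&\le(nH-mE-\nu F)^2\cdot(kH-rE-F)\\
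&=6kn^2-2dn\nu+2rm(\nu-m)-\big((k-1)d+2-2p_a(B)\big)\nu^2.
\end{align*}
Here $2m(\nu-m)\le\nu^2/2$. So the right side is at most $12n^2-8n\nu-\frac{11}2\nu^2$ for
$k=2$, and at most $18n^2-10n\nu-9\nu^2$ for $k=3$. Both are negative.

\medskip

It remains to consider $\Lambda=\PA^3$. Then $R=Q\cap\Lambda$ is an irreducible quadric. Let
$\Gamma=V\cap\Lambda$, a divisor of class $3H$ on $R$.

\step{Space curves: $R$ is singular at $\xi$.}
Then $\Lambda\subset\{h=0\}$, and $\tilde B\subset\Theta$ is the strict transform of a conic
$K\subset\Sigma_1$ that is not a component of $\Gamma_0$. Let $A$ be the hyperplane class of
$\Sigma_1$, and let $l_x\subset\Theta$ be the curves over the $12$ points $x$. On $\Theta$ we
have
$$
H-\tilde B\sim Z:=E|_\Theta+\sum_{x\in K}l_x\sim2A-\sum_{x\notin K}l_x,
$$
and $E|_\Theta$ is the strict transform of $\Gamma_0$. For $x\in K$ we have $Z\cdot l_x=0$. A
component of $\Gamma_0$ of degree $c$ contains $3c$ of the points, and at most $c$ of these lie
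on $K$. So $Z$ is non-positive on all its components. This contradicts lemma \ref{neg}, since
$nH-\nu\tilde B$ is effective on $\Theta$.

In the last two cases $R$ is smooth at $\xi$ or does not contain it.

\step{Space curves: $B$ is a multiple component of $\Gamma$.}
Then $\Gamma=2B$ and $B$ is a twisted cubic. Blow up $\xi$ if $r=1$, and then blow up the curve.
Call the result $Y$ and the last exceptional divisor $F$. Before the last blow-up, the base
scheme of the pencil of hyperplanes through $\Lambda$ is a double structure on a smooth curve.
Being locally a complete intersection of multiplicity $2$, it has embedding dimension $2$
everywhere. So the induced pencil in $|-K_Y|$ has one base point on each fiber of $F$, and its
base locus is an irreducible curve.

A general member is normal, and a second member cuts on it a multiple $Z_0$ of this curve, with
$Z_0^2=(-K_Y)^3=-2$. If $r=1$, then $E$ cuts on it a smooth conic $Z_1$, with $Z_1^2=-2$ and
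$Z_0\cdot Z_1=K_Y^2\cdot E=1$. Thus $Z_0+rZ_1\sim H-F$ is negative on its components, while
$nH-\nu F$ is effective. This contradicts lemma \ref{neg}.

\step{Space curves: $B$ is a simple component of $\Gamma$.}
Let $S$ be a general hyperplane section through $\Lambda$. It is smooth at any prescribed point
of $\Gamma$ other than $\xi$ and the vertex of $R$; in particular it is normal. We claim that
for different components $C,C'$ of $\Gamma$,
\begin{equation}
\label{compare}
(C\cdot C')_S\ge(C\cdot C')_R-\tfrac12\mult_\xi C\,\mult_\xi C'.
\end{equation}

We compare the local terms at a point $o\in C\cap C'$. If both surfaces are smooth at $o$, both
terms equal the length of $C\cap C'$ there. Otherwise blow up $o$. Let $\lambda$ be the length
of the intersection of the strict transforms over $o$, and let $c,c'$ be the multiplicities of
the curves at $o$. The term on $R$ is $\lambda+cc'/2$ at the vertex and $\lambda+cc'$ at $\xi$.
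So it suffices to show that the term on $S$ is at least $\lambda+cc'/2$.

This is clear if $S$ is smooth or has an ordinary double point at $o$. One of these holds at the
vertex: if $S$ is singular there, its tangent cone is general in a pencil containing $R$. At
$\xi$ the surface $S$ has an ordinary double point unless the exceptional line $J$ of $\tilde R$
lies on $E$. Suppose that it does. The base scheme of the pencil on $\tilde V$ lies on
$\tilde R$, which is smooth along $J$. So $\tilde S$ is normal and is smooth at any prescribed
point of $J$. Hence $\tilde C\cdot J=c$ and $\tilde C'\cdot J=c'$ on $\tilde S$. Also $J^2\ge-2$
by adjunction, since $K_{\tilde S}=0$. Thus $J$ appears in the pull-back of $C$ with coefficient
at least $c/2$, and (\ref{compare}) follows.

We now apply lemma \ref{neg} to $Z=\Gamma-B\sim H-B$ on $S$. A component $C$ of $Z$ has degree at
most $3$ and lies on $R$, so it is smooth. Also $r\le d-2$, since $B$ is not plane. By
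(\ref{compare}),
$$
Z\cdot C\le\deg C-(B\cdot C)_R+\tfrac12(d-2).
$$
If $R$ is a cone, then $(B\cdot C)_R=\frac d2\deg C$, and so $Z\cdot C\le0$.

If $R$ is smooth, let $B$ have bidegree $(\alpha,\beta)$ with $1\le\alpha\le\beta\le3$, and let
$C$ have bidegree $(\alpha',\beta')$. The bound becomes
$$
Z\cdot C\le\tfrac12(\alpha+\beta-2)-(\alpha-1)\beta'-(\beta-1)\alpha'.
$$
The right side is positive only if $B$ has bidegree $(1,2)$ and $C$ has bidegree $(0,1)$. Then
$Z=C+\sum z_ll$, where the $l$ are lines of the other ruling and $\sum z_l=2$. By
(\ref{compare}) we have $Z\cdot C\le\frac12$, $Z\cdot l\le-\frac12$ and $C\cdot l\ge\frac12$.
Hence
$$
\mf q(x)\le\tfrac12x_C^2-\tfrac12\sum z_l\big(x_l^2+(x_C-x_l)^2\big)\le0.
$$
So lemma \ref{neg} applies in every case, although $nH-\nu B$ is effective on $S$. Proposition
\ref{nocurves} is proved.

\section{Finishing the proof.}
\label{finish}

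\begin{lemma}
\label{untwist}
Suppose that $\ord_E\mc D>n$, or that $\nu=\mult_B\mc D>n$ for some curve $B$. Then there is a
birational map from $V$ to $V_1$ or $V_2$ that takes $\mc D$ into $|n'H|$ with $n'<n$.
\end{lemma}

\begin{proof}
If $m=\ord_E\mc D>n$, the transform of $\mc D$ on $\tilde V$ has class $-nK_{\tilde V}-(m-n)E$.
The image of $E$ on $V_2$ is a divisor, so $\psi$ lowers the degree.

Now let $B$ be one of the curves in proposition \ref{nocurves}, with span $\Lambda$. The scheme
$V\cap\Lambda$ is $B$, unless $\Lambda$ is a plane on $Q$; then it is $B+l$ for a line $l$. Blow
up $\xi$ if $\xi\in\Lambda$. The base scheme of the hyperplanes through $\Lambda$ is now the
strict transform of $V\cap\Lambda$. (If $\xi\in B+l$, this holds because $B+l$ has multiplicity
exactly $2$ at $\xi$.) Let $W$ be the blow-up of this reduced, locally planar curve. The
singularities created have the form $x_1x_2=f(x_3,x_4)$ with $f$ reduced, so $W$ is terminal. The
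exceptional divisors of $W\to V$ are $F$ over $B$ and, when present, $F_0$ over $l$ and $E$ over
$\xi$. The projection from $\Lambda$ becomes a morphism $\varphi$ on $W$, with
$-K_W=\varphi^*\mc O(1)$.

If $B$ is a line, then $\varphi:W\to\PA^3$ has degree $(-K_W)^3=2$. Let $\tau$ be its Galois
involution.

If $B$ is a conic, then $\varphi:W\to\PA^2$ has a birational section. For $\Lambda\subset Q$ it
is $F_0$, since a general residual plane cubic meets $l$ once. Otherwise it is $E$, on which
$\varphi$ is the projection of a quadric from one of its points. So the generic fiber is an
elliptic curve with this section as origin. Let $\tau$ be the multiplication by $-1$. It fixes
the section pointwise.

By (D), $\tau$ is an isomorphism of $W$ in codimension one. If $\xi\in\Lambda\subset Q$, then $h$
vanishes on $\Lambda$, and $E+\Theta$ is the pull-back of a hyperplane under $\varphi$. In this
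case $\tau$ preserves or exchanges $E$ and $\Theta$. Put $\chi=\psi\circ\tau$ if it exchanges
them, and $\chi=\tau$ in all other cases. Viewed as a map from $W$ to $V_1$ or $V_2$, the map
$\chi$ extracts no divisors. It contracts exactly $\tau(F)$ and those of $F_0,E$ that are
present. Modulo $F_0$ and $E$, the transform of $\mc D$ on $W$ has class
$$
-nK_W-(\nu-n)F.
$$
So $\chi$ lowers the degree provided that $\tau(F)\ne F$. Suppose that $\tau(F)=F$.

Let $\xi\notin\Lambda$, so that $\Lambda\subset Q$. Then $\tau$ is an isomorphism of $V$ in
codimension one, hence a linear involution. It acts trivially on the target of the projection
from $\Lambda$, so one of its eigenspaces lies in $\Lambda$ and is isotropic. As $Q$ is
non-degenerate, we get $\tau^*Q=-Q$, and both eigenspaces are planes on $Q$. The cubic equation
of $V$ can be chosen to be an eigenvector, and then it vanishes on one of these planes. But $V$
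contains no planes.

Let $\xi\in\Lambda$. Then $\tau$ is an isomorphism of $X$ in codimension one, hence a linear
involution of $\PA^4$. One of its eigenspaces lies in the image of $\Lambda$, which is a point or
a line on $X$. This eigenspace is a point. Indeed, if $B$ is a conic, then $\tau$ fixes pointwise
either the quadric $\Sigma_2$ (the section $E$), or the projectivized tangent cone at a node of
$X$ (the section $F_0$). So $\tau$ is a reflection with center $x\in X$.

An irreducible hypersurface of degree at least $2$ that is invariant under a reflection has an
equation even in the reflected coordinate. If it contains the center, it is therefore singular
there. Hence $x$ is one of the $12$ nodes. Every linear space through $x$ is $\tau$-invariant.
This applies to $\{h=0\}$ and to the tangent planes of $\Sigma_1$ and $\Sigma_2$ at $x$, which are
different. So $\tau$ preserves $\Sigma_1$, and $\Sigma_1$ is singular at $x$. This contradicts
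$\mc G_0$.
\end{proof}

\begin{proof}[Proof of part (ii) of theorem \ref{thm}]
By section \ref{main}, $V_1$ and $V_2$ are birational Mori fibrations. Let $U$ be any Mori
fibration birational to them, with a linear system as in (A). Among all birational maps from
$V_1$ or $V_2$ to $U$, choose one for which the degree $n$ of $\mc D$ is least. By lemma
\ref{untwist}, $\ord_E\mc D\le n$ and $\mult_B\mc D\le n$ for every curve $B$. So no maximal
singularity is centered at a curve, nor, by (B), at $\xi$. By proposition \ref{nopoints} none is
centered at a smooth point. By (A) the map is an isomorphism. Finally, in the family $\mc F_r$
the reflection $\iota$ maps $V_1$ onto $V_2$.
\end{proof}

\section{Final remarks.}

Condition $\mc G_4$ plays no role in the proof of part (ii). Condition $\mc G_5$ is used only for
the ordinary blow-up of a smooth point.

If everything concerning $\xi$ is deleted from sections \ref{points}--\ref{finish}, what remains
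proves the rigidity theorem of \cite{IP}: a non-singular intersection of a quadric and a cubic in
$\PA^5$ is birationally rigid if it satisfies $\mc G_1$, $\mc G_2$ and the first half of
$\mc G_3$. The relations between the birational involutions, which are also found in \cite{IP},
are not recovered by this argument.

\end{document}
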